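\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mthm}{Main theorem}

\newcommand{\Gi}{\Gamma_\infty}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Cohomology via closures of points]{Cohomology of varieties over non-archimedean fields\\ via closures of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cubides Kovacsics, Edmundo and Ye: the sheaf cohomology of varieties over an algebraically closed valued field, of their stable completions, and of definable subsets of $\Gi^m$ satisfies the Eilenberg--Steenrod axioms, finiteness, invariance and the expected dimension bounds. The proof is built on one lemma about spectral spaces, which reduces questions on arbitrary sheaves to questions on closures of points. It gives the homotopy axiom and the dimension bounds for all definable sets.
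\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed, non-trivially valued field of any rank, with value group $\Gamma$, and put $\Gi=\Gamma\cup\{\infty\}$. To a variety $V$ over $K$, E.~Hrushovski and F.~Loeser \cite{HL} attach its stable completion $\hat V$, a model-theoretic counterpart of the Berkovich analytification. They prove that for quasi-projective $V$ it retracts onto a definable subset of some $\Gi^k$.

P.~Cubides Kovacsics, M.~Edmundo and J.~Ye \cite{CEY} constructed sheaf cohomology theories for stable completions and for definable subsets of $\Gi^k$, and established their basic properties, extending the o-minimal results of \cite{EJP,BF,EP}. Their proof follows the theory of paracompact spaces, with normality in place of paracompactness. Since open definable subsets of $\Gi^2$ need not be normal, much of their work goes into finding enough normal sets.

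The purpose of this note is to prove their main theorem by a shorter route. The cohomology in question is that of a spectral space of finite dimension, and on such a space one can test cohomological statements on closures of points. The closures we meet are easy to describe: for a projection $X\times[a,b]\to X$, the closure of a point meets each fiber in at most two adjacent points.

\section{Main results}

\subsection{Cohomology theories}\label{defs}
We recall the two settings of \cite{CEY}. In each there is an ambient space $W$ with a class of definable subsets called \emph{open}. Definable sets have parameters in the base structure unless we say otherwise.

In the \emph{o-minimal case}, $\Gamma$ is an o-minimal expansion of an ordered group and $W=\Gi^m$. Openness refers to the product of the order topologies. A set is \emph{bounded} if it lies in some $[c,\infty]^m$ with $c\in\Gamma$.

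In the \emph{valued case}, $W=V\times\Gi^m$, where $V$ is a reduced separated scheme of finite type over $K$. (A variety over a subfield of $K$ has the same site as its reduced base change.) Open means v+g-open. For $m=0$ these are the finite unions of finite intersections of sets $\{v\in U:\val f(v)<\val g(v)\}$, with $U$ Zariski open and $f,g$ regular on $U$. In general, a set is open if its pullback to $V\times\mathbb A^m$ is. A set is \emph{bounded} if it is covered by finitely many sets $B\times[c,\infty]^m$, where $B$ consists of the points of an affine chart of $V$ whose coordinates have valuation at least $c$.

Let $X\subseteq W$ be definable. The traces on $X$ of the open sets, with finite covers, form a site. In the valued case, the site of $\hat X$ is by definition an isomorphic copy of it, so stable completions need no separate treatment. Let $\tilde X$ be the set of types on $X$ over the base structure, with the topology generated by the $\tilde U$ for $U$ open. By cell decomposition, respectively quantifier elimination, each definable set is a Boolean combination of open ones. Hence $\tilde X$ is the spectral space Stone dual to the lattice of open subsets of $X$, and it has the same sheaves as the site. One defines $H^*_\Phi(X;\cF)=H^*_\Phi(\tilde X;\cF)$.

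The families of supports $\Phi$ are \emph{constructible}: each member lies in a member of the form $\tilde Z$, with $Z$ closed and definable in $X$. We write $c$ for the family generated by the \emph{definably compact} subsets of $X$, that is, those which are closed and bounded in $W$.

An \emph{extension} of the base structure means an elementary extension or, in the o-minimal case, also an o-minimal expansion. We write $X'$ for the set that $X$ defines in the extension, and $r\colon\tilde{X'}\to\tilde X$ for the restriction of types.

\begin{mthm}[cf.\ \cite{CEY}]
In either case, let $X\subseteq W$ be definable, $A$ a commutative ring, $\cF$ a sheaf of $A$-modules on $X$, and $\Phi$ a constructible family of supports.
\begin{enumerate}
\item The Eilenberg--Steenrod axioms hold. In particular, for $I=[a,b]\subseteq\Gi$, the projection $\pi\colon X\times I\to X$ induces an isomorphism $H^*_\Phi(X;\cF)\simeq H^*_{\pi^{-1}\Phi}(X\times I;\pi^{-1}\cF)$.
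\item If $X$ is locally closed, $A$ is noetherian and $L$ is a finitely generated $A$-module, then each $H^n_c(X;L)$ is finitely generated.
\item If $X$ is locally closed, then $H^*_c(X;\cF)\simeq H^*_c(X';r^{-1}\cF)$ for every extension.
\item $H^n_\Phi(X;\cF)=0$ for $n>d(X)$. Here $d(X)=\dim X$ in the o-minimal case. In the valued case, $d(X)$ is $m$ plus the dimension of the Zariski closure of the image of $X$ in $V$.
\end{enumerate}
\end{mthm}

In \cite{CEY} the homotopy axiom is proved for locally closed sets, and vanishing without supports for normal sets. These hypotheses are not needed here.

\subsection{Relation with earlier work}
The proof in \cite{CEY} has four long steps:
\begin{itemize}
\item a theory of normal supports and soft sheaves (Sections 3.2 and 3.3 there);
\item local normality theorems in both settings (Sections 4.2 and 5.4);
\item the shrinking of cells and the cubical covers of \cite{BF} (Section 6.2);
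\item an inspection of the four homotopies from which the Hrushovski--Loeser retraction is built (Section 6.3).
\end{itemize}
We use none of them. Lemma~\ref{key} replaces the first, Proposition~\ref{segments} the second and third, and Lemma~\ref{auto} the fourth. All that remains of normality is that, in a definably compact set, a type has only one closed specialization.

From \cite{CEY} we keep the way $\Gi$ is compactified, and the idea of deducing (2) and (3) in the valued case from the retraction theorem of \cite{HL}. That deep theorem is an input to both proofs. We use it once, and only through its statement.

\subsection{Layout of the article}
Section~\ref{spectral} contains the lemma on spectral spaces. Section~\ref{omin} describes closures of points in the o-minimal case, and Section~\ref{acvf} transfers the description to the valued case. The main theorem is proved in Section~\ref{coh}.

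\section{Spectral spaces and their sheaves}\label{spectral}

In this section we reduce two cohomological questions to closures of points. We write $\dim S$ for the Krull dimension of a spectral space $S$, with $\dim\emptyset=-1$. For $T\subseteq S$ locally closed, $\cF_T$ is the restriction of $\cF$ to $T$, extended by zero. A space $E$ is \emph{acyclic} if, for all abelian groups $L$, the map $L\to H^0(E;L)$ is bijective and $H^n(E;L)=0$ for $n>0$. A spectral space with exactly one closed point is acyclic, because taking global sections is taking the stalk at that point.

We use the following standard facts \cite[Tags 08YF and 01FE]{St}. A set is \emph{pro-constructible} if it is an intersection of constructible sets; closed sets are examples.

\begin{fact}\label{spec}
Let $S$ be a spectral space.
\begin{enumerate}
\item[(a)] A pro-constructible subset is spectral, and its closure is the union of the closures of its points.
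\item[(b)] The functors $H^n(S;-)$ commute with filtered colimits.
\item[(c)] If $E$ is the intersection of a decreasing filtered family of non-empty pro-constructible sets $E_i$, then $E\ne\emptyset$ and $H^n(E;\cF)=\varinjlim H^n(E_i;\cF)$.
\end{enumerate}
\end{fact}

The next proof follows Grothendieck's vanishing argument \cite[3.6.5]{Gr}. Noetherian induction is replaced by the choice of a minimal closed set carrying a class, a classical device for compact spaces (see \cite{La}).

\begin{lem}\label{key}
Let $S$ be a spectral space of finite dimension and let $e\in\mathbb Z$. Let $(h^n)_{n\in\mathbb Z}$ be a cohomological $\delta$-functor on abelian sheaves on $S$ which commutes with filtered colimits. Suppose that $h^n(L_{\cl x})=0$ for all $n>e$, all $x\in S$ and all abelian groups $L$. Then $h^n=0$ for $n>e+\dim S$.
\end{lem}

\begin{proof}
We show by induction on $k$ that $h^n(\cF)=0$ for $n>e+k$ whenever $\cF$ vanishes outside a closed set $T_0$ of dimension at most $k$. The case $k=-1$ is trivial. Suppose $0\neq\alpha\in h^n(\cF)$. If $T$ is the intersection of a chain of closed sets $T_i$, then $\cF_T=\varinjlim\cF_{T_i}$. So Zorn's lemma gives a minimal closed $T\subseteq T_0$ such that $\alpha$ has non-zero image in $h^n(\cF_T)$. Replace $\cF$ by $\cF_T$.

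Suppose $T$ is reducible. Choose a quasi-compact open $U\subseteq T$ which is neither empty nor dense, and put $T_1=\overline U$ and $T_2=T\setminus U$. Every point of $T_1\cap T_2$ is a proper specialization of a point of $U$, so $\dim(T_1\cap T_2)<k$. The short exact sequence $0\to\cF\to\cF_{T_1}\oplus\cF_{T_2}\to\cF_{T_1\cap T_2}\to0$ gives an exact sequence
\[
h^{n-1}(\cF_{T_1\cap T_2})\to h^n(\cF)\to h^n(\cF_{T_1})\oplus h^n(\cF_{T_2}).
\]
The first group is zero by induction, and the second map kills $\alpha$ by minimality. This is a contradiction.

Hence $T=\cl x$ for some $x$. Taking germs at $x$ defines a map $u\colon\cF\to L_T$, where $L=\cF_x$. Let $\cG$ be its kernel or its cokernel. Then $\cG$ vanishes outside $T$ and at $x$. A subsheaf of $\cG$ generated by finitely many sections therefore vanishes outside a proper closed subset of $T$, which has dimension less than $k$. By induction and passage to the colimit, $h^i(\cG)=0$ for $i\ge n-1$. So both maps $h^n(\cF)\to h^n(\operatorname{im}u)\to h^n(L_T)=0$ are injective, again a contradiction.
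\end{proof}

The first consequence is a theorem of Scheiderer \cite{Sch}; see also \cite[Tag 0A3G]{St}.

\begin{cor}\label{vanish}
If $\Phi$ is a constructible family of supports on a spectral space $S$, then $H^n_\Phi(S;-)=0$ for $n>\dim S$.
\end{cor}

\begin{proof}
We have $H^n_\Phi=\varinjlim H^n_Z$, where $Z$ runs over the constructible members of $\Phi$. Each $H^n_Z$ commutes with filtered colimits, by Fact~\ref{spec}(b) for $S$ and $S\setminus Z$ and the five lemma. The sheaves $L_{\cl x}$ are flabby, so Lemma~\ref{key} applies with $e=0$.
\end{proof}

The second is an analogue of Quillen's Theorem A for posets \cite{Qu}.

\begin{cor}\label{compare}
Let $f\colon S'\to S$ be a continuous map of spectral spaces, with $\dim S<\infty$. If $f^{-1}(\cl x)$ is acyclic for every $x\in S$, then $H^*(S;\cF)\to H^*(S';f^{-1}\cF)$ is an isomorphism for every sheaf $\cF$.
\end{cor}

\begin{proof}
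The Godement complexes computing the two sides are exact functors of $\cF$. So the cohomology groups $h^n(\cF)$ of the cone of the natural map between them form a $\delta$-functor. It commutes with filtered colimits by Fact~\ref{spec}(b) and the five lemma. Since $\cl x$ and its preimage are both acyclic, $h^n(L_{\cl x})=0$ for all $n$. Thus Lemma~\ref{key} applies with every $e\in\mathbb Z$.
\end{proof}

\section{Spectra of definable sets in $\Gi$}\label{omin}

In this section we are in the o-minimal case. We use cell decomposition and the inequality $\dim(\overline Y\setminus Y)<\dim Y$ for non-empty definable $Y$ \cite[Chapter 3, (2.11) and Chapter 4, (1.8)]{vdD}. Both apply to $\Gi$, which is a closed initial segment of the o-minimal structure without end points induced on the ordered sum $\Gamma\sqcup\{\infty\}\sqcup\Gamma$.

\begin{lem}\label{dim}
We have $\dim\tilde X\le d(X)$.
\end{lem}

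\begin{proof}
Put $\dim q=\min\{\dim Y:Y\in q\}$. If $p\in\cl q$ and $p\ne q$, choose $Y\in q$ of minimal dimension with $Y\notin p$. Then $\overline Y\setminus Y\in p$, so $\dim p<\dim q$.
\end{proof}

Fix $I=[a,b]\subseteq\Gi$ and consider $\pi\colon\tilde{X\times I}\to\tilde X$. As in \cite{De,EJP}, we describe its fibers by cuts. Let $x\in\tilde X$ be realized by $\xi$ in an elementary extension. Let $\Gamma_x$ be the divisible ordered group of the elements of the sort $\Gamma$ which are definable from $\xi$ over the base. By o-minimality, a point of $I_x:=\pi^{-1}(x)$ is determined by the position of the last coordinate $t$ relative to $\Gamma_x\cup\{\infty\}$. Thus $I_x$ is linearly ordered, and consists of the elements $\gamma\in\Gamma_x\cup\{\infty\}$ with $a\le\gamma\le b$ and the cuts between them. We write $\gamma^-$ and $\gamma^+$ for the cuts adjacent to $\gamma$. A \emph{segment} is a non-empty closed convex subset of $I_x$.

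\begin{lem}\label{fiber}
The following hold.
\begin{enumerate}
\item[(a)] If $C\subseteq X\times I$ is closed and definable, then $\pi(C)$ is closed in $X$.
\item[(b)] For $\gamma\in\Gamma_x$, the subsets $\{t<\gamma\}$ and $\{t>\gamma\}$ of $I_x$ are the traces of two disjoint open subsets of $\tilde{X\times I}$.
\item[(c)] Each cut $\gamma^\pm\in I_x$ specializes to $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $w\in X\setminus\pi(C)$. Consider the set of $t\in I$ such that $C$ misses $U\times[a,t]$ for some open box $U\ni w$. It is definable and contains $a$, so it has a supremum $s$. A box around $(w,s)$ which misses $C$ shows that $s$ belongs to this set and that $s=b$.

(b) Among the finite coordinates of $\xi$, choose a maximal tuple $\eta$ which is independent over the base for definable closure. Then $\gamma$ is the value at $\eta$ of a definable function. This function is continuous on a cell containing $\eta$, and that cell is open by independence. Hence $\gamma=g(\xi)$ for a continuous definable $g\colon U\to\Gamma$ with $U\in x$ open. Take the subsets $\{t<g\}$ and $\{t>g\}$ of $U\times I$.

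(c) The fiber at $\xi$ of an open definable set is open in $I$. So if it contains $\gamma$, it contains the adjacent cuts.
\end{proof}

\begin{prop}\label{segments}
The following hold.
\begin{enumerate}
\item[(a)] Every segment of $I_x$ is acyclic.
\item[(b)] If $q\in\tilde{X\times I}$ and $x\in\cl{\pi(q)}$, then $\cl q\cap I_x$ is a segment with exactly one closed point.
\end{enumerate}
\end{prop}

\begin{proof}
Call a non-empty set $E\subseteq I_x$ \emph{thin} if no element of $\Gamma_x$ lies strictly between two points of $E$. Any two points $p_1<p_2$ of $I_x$ satisfy $p_1\le\gamma\le p_2$ for some $\gamma\in\Gamma_x\cup\{\infty\}$, and $\Gamma_x\cup\{\infty\}$ is densely ordered. So a thin set is a singleton, a pair $\{\gamma^-,\gamma\}$ or a pair $\{\gamma,\gamma^+\}$. It is convex, and by Lemma~\ref{fiber}(c) it has exactly one closed point.

(a) Suppose a segment has a non-zero reduced cohomology class with constant coefficients. By Fact~\ref{spec}(c) and Zorn's lemma there is a minimal subsegment $E$ on which the class is non-zero. Thin sets are acyclic, so some $\gamma\in\Gamma_x$ lies strictly between two points of $E$. By Lemma~\ref{fiber}(b), $E$ is the union of two smaller segments $E_{\le\gamma}$ and $E_{\ge\gamma}$, which meet in one point. The class vanishes on both, hence on $E$ by Mayer--Vietoris. This is a contradiction.

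(b) By Lemma~\ref{fiber}(a), $\tilde C$ meets $I_x$ for every closed $C\in q$. So $\cl q$ meets $I_x$, by compactness. The intersection is thin, since otherwise $q$ would lie in both of the disjoint open sets of Lemma~\ref{fiber}(b).
\end{proof}

\begin{cor}\label{local}
If $P=[0,\infty]^m$ and $q\in\tilde P$, then $\cl q$ has exactly one closed point.
\end{cor}

\begin{proof}
Induct on $m$, and let $\pi$ forget the last coordinate. By Proposition~\ref{segments}(b), $\pi$ maps closed points to closed points. So the closed points of $\cl q$ lie over the unique closed point $x$ of $\cl{\pi(q)}$, and $\cl q\cap I_x$ has only one closed point.
\end{proof}

\section{Spectra of definable sets in ACVF}\label{acvf}

In this section we are in the valued case. We transfer the results of Section~\ref{omin} by tropicalization, in the spirit of \cite{Pa}. We then show that continuous pro-definable maps respect the sites.

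\subsection{Preliminaries on stable completions}
We form $\hat Y$ over a monster model containing the extensions considered. Its points are the definable types $p$ on $Y$ orthogonal to $\Gamma$: every function $Y\to\Gi$ definable with parameters is constant on some member of $p$. The sets $\hat U$, for $U$ open with arbitrary parameters, form a basis of its topology. In particular, $Y$ is dense in $\hat Y$.

\begin{fact}\label{found}
Let $Y\subseteq W=V\times\Gi^m$ be definable.
\begin{enumerate}
\item[(a)] $\hat W=\hat V\times\Gi^m$ as topological spaces, and $Y$ is open if and only if $\hat Y$ is open in $\hat W$ \cite[3.5.3, 4.2.21]{HL}.
\item[(b)] $Y$ is closed and bounded if and only if $\hat Y$ is definably compact, meaning that every definable type on $\hat Y$ has a limit in $\hat Y$. The latter property passes to continuous pro-definable images, and it holds for complete varieties \cite[4.2.22, 4.2.9, 4.2.30]{HL}.
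\end{enumerate}
\end{fact}

By (a) and quantifier elimination, a definable subset of $\Gi^m$ has the same site in the valued case as in the o-minimal structure $(\Gamma,<,+)$.

\subsection{Tropical maps}
For $V$ affine, a \emph{tropical map} is a map $\tau\colon W\to\Gi^N$ of the form $\tau(v,\gamma)=(\val f_1(v),\dots,\val f_l(v),\gamma)$, with the $f_i$ regular on $V$. It extends to a continuous map $\hat\tau\colon\hat W\to\Gi^N$, and $\hat\tau(\hat Y)=\tau(Y)$.

\begin{lem}\label{trop}
Let $V$ be affine. The open subsets of $W$ are exactly the sets $\tau^{-1}(O)$, with $\tau$ tropical and $O\subseteq\Gi^N$ open and definable. One $\tau$ can be used for finitely many open sets.
\end{lem}

\begin{proof}
These sets are open by Fact~\ref{found}(a). Conversely, let $U$ be open. After clearing denominators, its pullback to $V\times\mathbb A^m$ is a positive Boolean combination of conditions $\val F(v,y)<\val G(v,y)$ with $F,G\in\mathcal O(V)[y]$. The residue field is infinite. So for each $(v,\gamma)$ there is $y$ with $\val y=\gamma$ such that
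\[
\val F(v,y)=\min_j\,(\val F_j(v)+j\cdot\gamma)
\]
for each of the finitely many polynomials $F=\sum F_jy^j$ involved. The right side is a continuous function of $\gamma$ and the $\val F_j(v)$. Let $\tau$ list all the $F_j$.
\end{proof}

Suppose $V$ is complete and put $P=V\times[0,\infty]^m$. By Fact~\ref{found}(b), $P$ is a finite union of sets $P_i$, each closed and bounded in $V_i\times\Gi^m$ for an affine chart $V_i$. By the same fact, $P_i$ is closed in $P$. We call the $P_i$ the \emph{affine pieces} of $P$.

\begin{prop}\label{transfer}
Lemmas~\ref{dim} and \ref{fiber}, and therefore Proposition~\ref{segments}, hold in the valued case. Corollary~\ref{local} holds for $P=V\times[0,\infty]^m$ with $V$ complete.
\end{prop}

\begin{proof}
\emph{Lemma~\ref{dim}.} A finite chain of specializations lies over any affine chart containing its last member, so we may assume that $V$ is affine. By Lemma~\ref{trop}, some tropical map $\tau$ sends the chain injectively to a chain in $\tilde{\tau(X)}$. It remains to bound $e=\dim\tau(X)$. In an elementary extension there is $(v,\gamma)\in X$ such that $e$ coordinates of $\tau(v,\gamma)$ are finite and $\mathbb Q$-linearly independent modulo $\Gamma$. At least $e-m$ of them are valuations of elements of $K(v)$, and these elements are algebraically independent over $K$. Hence $e\le d(X)$.

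\emph{Lemma~\ref{fiber}.} We may assume that $X=W$ and that $V$ is affine. For (a), Lemma~\ref{trop} gives $C=(\tau\times\mathrm{id})^{-1}(C_0)$ with $C_0\subseteq\Gi^N\times I$ closed. Then $\pi(C)=\tau^{-1}(\pi(C_0))$ is closed. For (b), quantifier elimination shows that $\gamma$ is a $\mathbb Q$-linear combination of finite coordinates of $\tau(\xi)$ for some tropical map $\tau$. Pull back the two open sets given by the o-minimal case. The proof of (c) is unchanged, by Lemma~\ref{trop}.

\emph{Corollary~\ref{local}.} The closure of $q$ lies in some $\tilde{P_i}$. Two distinct closed points of $\cl q$ would, by compactness, lie on disjoint closed definable sets $C_1,C_2\subseteq P_i$. Choose a tropical map $\tau$ on $V_i\times\Gi^m$ for which both sets are preimages. Then $\tau(C_1)$ and $\tau(C_2)$ are disjoint. By Fact~\ref{found}(b) they are closed subsets of a box $[c,\infty]^N$ containing $\tau(P_i)$. The closure of $\tau(q)$ meets both, so it has two closed points. This contradicts the o-minimal case.
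\end{proof}

\subsection{Pro-definable maps}

\begin{lem}\label{auto}
Let $Y$ be a closed definable subset of an ambient space, and let $Z\subseteq V\times\Gi^m$ be definable with $V$ affine. Every continuous map $\phi\colon\hat Y\to\hat Z$ which is pro-definable over $K$ induces a morphism of sites. These morphisms are compatible with composition and with extension of $K$.
\end{lem}

\begin{proof}
Let $U=Z\cap\tau^{-1}(O)$ be open in $Z$, and put $\psi=\hat\tau\circ\phi$. The restriction $\psi_0\colon Y\to\Gi^N$ of $\psi$ is a $K$-definable map. Given $p\in\hat Y$, there is $D\in p$ on which $\psi_0$ is constant. Since $D$ is dense in $\hat D$ and $\Gi^N$ is Hausdorff, $\psi(p)$ equals that constant. Therefore
\[
\phi^{-1}(\hat U)=\psi^{-1}(O)=\hat{U^\phi},\qquad\text{where }U^\phi=\psi_0^{-1}(O).
\]
So the stable completion of $Y\setminus U^\phi$ is closed, and $U^\phi$ is open in $Y$ by Fact~\ref{found}(a). The equation $\hat{U^\phi}=\phi^{-1}(\hat U)$ determines $U^\phi$ without reference to the base field. It also shows that $U\mapsto U^\phi$ preserves finite unions and intersections and respects composition.
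\end{proof}

\section{Cohomology, finiteness, invariance and vanishing}\label{coh}

In this section we prove the main theorem. By Proposition~\ref{transfer}, the results of Section~\ref{omin} are available in both cases. In particular, all the spectral spaces below have finite dimension.

\subsection{The Eilenberg--Steenrod axioms}

\begin{prop}\label{vietoris}
Let $B\subseteq\tilde X$ be locally closed. Let $E$ be a closed subset of $\pi^{-1}(B)$ such that $E\cap I_x$ is a segment for every $x\in B$. Then pullback is an isomorphism
\[
H^*_\Phi(X;\cF_B)\simeq H^*_{\pi^{-1}\Phi}\big(X\times I;(\pi^{-1}\cF)_E\big).
\]
\end{prop}

\begin{proof}
Put $\cG=(\pi^{-1}\cF)_E$ and fix $x\in\tilde X$. Let $S$ be the intersection of the sets $\pi^{-1}(\tilde U)$ for $U\in x$ open. It consists of the points $q$ with $x\in\cl{\pi(q)}$. By Proposition~\ref{segments}(b), Corollary~\ref{compare} applies to the inclusion $I_x\to S$. Together with Fact~\ref{spec}(c), this gives
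\[
(R^n\pi_*\cG)_x=H^n(S;\cG)=H^n(I_x;\cG).
\]
The last group is $H^n(E\cap I_x;\cF_x)$ if $x\in B$, and zero otherwise. As segments are acyclic, the natural map $\cF_B\to R\pi_*\cG$ is an isomorphism. Now apply $R\Gamma_\Phi$, using $\Gamma_\Phi\circ\pi_*=\Gamma_{\pi^{-1}\Phi}$.
\end{proof}

\begin{proof}[Proof of (1)]
Taking $B=\tilde X$ and $E=\tilde{X\times I}$ shows that $\pi^*$ is an isomorphism. The same holds for pairs of definable sets, by the five lemma. The sections of $\pi$ at $a$ and at $b$ both induce the inverse of $\pi^*$, which is the homotopy axiom. Exactness and excision hold for sheaf cohomology on any topological space \cite[II.12]{Br}, hence on spectra. The dimension axiom holds because the spectrum of a point is a point.
\end{proof}

\subsection{Definably compact supports}
The map $\gamma\mapsto(\max(-\gamma,0),\max(\gamma,0))$ is a definable homeomorphism from $\Gi$ onto the locally closed subset $\{(s,t):\min(s,t)=0,\ s<\infty\}$ of $[0,\infty]^2$. In the valued case, $V$ is open in a complete variety by Nagata's theorem. These embeddings preserve the sites and the definably compact sets, also over extensions (in the valued case, by Lemma~\ref{trop} and Fact~\ref{found}). So to prove (2) and (3) we may assume that $X$ is a locally closed subset of
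\[
P=[0,\infty]^m,\qquad\text{respectively}\qquad P=V\times[0,\infty]^m\text{ with $V$ complete.}
\]
Let $j\colon X\to P$ be the inclusion.

\begin{prop}\label{shriek}
Extension by zero is an isomorphism $H^*_c(X;\cF)\simeq H^*(P;j_!\cF)$.
\end{prop}

\begin{proof}
Write $X=Z\setminus Z_0$ with $Z_0\subseteq Z$ closed in $P$, and put $\cG=j_!\cF$. Then $H^*(P;\cG)=H^*(Z;\cG)$. The definably compact sets $C\subseteq X$ are the closed definable subsets of $Z$ which miss $Z_0$, and $H^*_C(X;\cF)=H^*_C(Z;\cG)$ by excision. Take the colimit over $C$ of the long exact sequences of the pairs $(Z,Z\setminus C)$. By Fact~\ref{spec}(c) we obtain an exact sequence
\[
\cdots\to H^n_c(X;\cF)\to H^n(Z;\cG)\to H^n(S;\cG)\to\cdots,\qquad S=\bigcap_C\,(\tilde Z\setminus\tilde C).
\]
If $q\in S$, then every closed member of $q$ meets $Z_0$, so $\cl q\cap\tilde{Z_0}$ is non-empty. By Corollary~\ref{local} it has exactly one closed point, so it is acyclic. Corollary~\ref{compare}, applied to $\tilde{Z_0}\to S$, now gives $H^*(S;\cG)=H^*(Z_0;\cG)=0$.
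\end{proof}

Extension by zero commutes with $r^{-1}$. By Proposition~\ref{shriek} and Corollary~\ref{compare}, parts (2) and (3) therefore follow from these two statements.
\begin{enumerate}
\item[(F)] For $A$ and $L$ as in (2) and every locally closed definable $Y\subseteq P$, the modules $H^n(P;L_Y)$ are finitely generated.
\item[(I)] For every extension and every $q\in\tilde P$, the space $r^{-1}(\cl q)$ is acyclic.
\end{enumerate}

\subsection{Finiteness and invariance in $\Gi$}
Here $P=[0,\infty]^m$. We induct on $m$, the case $m=0$ being trivial. Write $P=Q\times I$ with $Q=[0,\infty]^{m-1}$ and $I=[0,\infty]$.

\begin{proof}[Proof of (F)]
If $U$ is open in $Y$, the sequence $0\to L_U\to L_Y\to L_{Y\setminus U}\to0$ reduces the claim for $Y$ to the claims for $U$ and $Y\setminus U$. By cell decomposition, $Q$ has a finite definable partition with the following property. Each part $B$ carries continuous definable functions $0=f_0<\dots<f_l=\infty$ such that $Y\cap(B\times I)$ is a union of graphs of the $f_i$ and of open bands between consecutive graphs.

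Refine the partition so that its parts are the atoms of the Boolean algebra generated by finitely many open sets. List the atoms by decreasing number of generators containing them. Then the atoms are locally closed, and each initial union of atoms is open. So we may assume that $Y\subseteq B\times I$ for one atom $B$. Bands are open in $B\times I$ and graphs are closed, so we may further assume that $Y$ is a single graph or band.

If $Y$ is a graph, then $H^*(P;L_Y)=H^*(Q;L_B)$ by Proposition~\ref{vietoris}, and we conclude by induction. If $Y$ is the band between two graphs $Y_0$ and $Y_1$, put $E=Y_0\cup Y\cup Y_1$. There is an exact sequence
\[
0\to L_Y\to L_E\to L_{Y_0}\oplus L_{Y_1}\to0 .
\]
By Proposition~\ref{vietoris}, each of $L_E$, $L_{Y_0}$ and $L_{Y_1}$ has cohomology $H^*(Q;L_B)$. The claim again follows by induction.
\end{proof}

\begin{proof}[Proof of (I)]
Put $E=r^{-1}(\cl q)$ and $B=r^{-1}(\cl{\pi(q)})$, so that $E$ is closed in $\pi^{-1}(B)$. Let $x'\in B$ and $x=r(x')$. The map $r\colon I_{x'}\to I_x$ restricts cuts from $\Gamma_{x'}$ to $\Gamma_x$, so it is monotone and surjective. Now $E\cap I_{x'}$ is the preimage of $\cl q\cap I_x$, which is a segment by Proposition~\ref{segments}(b). Hence $E\cap I_{x'}$ is a segment. Proposition~\ref{vietoris}, applied in the extension, gives $H^*(E;L)=H^*(B;L)$ for every abelian group $L$, and $B$ is acyclic by induction.
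\end{proof}

\subsection{Finiteness and invariance in ACVF and stable completions}
We need the following part of the main theorem of \cite{HL}. A generalized interval is obtained by gluing finitely many closed subintervals of $[0,\infty]$ end to end, each with either orientation.

\begin{fact}[{\cite[Theorem 11.1.1]{HL}}]\label{HLmain}
Let $V$ be quasi-projective and $Z\subseteq V\times\Gi^m$ definable. There are a generalized interval $J$ and a continuous pro-definable deformation retraction $J\times\hat Z\to\hat Z$ onto a subset which is pro-definably homeomorphic to a definable set $\Sigma\subseteq\Gi^k$. All these data are defined over $K$.
\end{fact}

\begin{proof}[Proof of (F) and (I)]
Let $Z$ be a closed definable subset of an affine piece of $P$. Fact~\ref{HLmain} gives continuous pro-definable maps $\rho\colon\hat Z\to\Sigma$ and $\sigma\colon\Sigma\to\hat Z$, with $\rho$ surjective, and a homotopy from the identity to $\sigma\rho$. The set $\Sigma$ is closed and bounded by Fact~\ref{found}(b). By Lemma~\ref{auto}, the maps $\rho$ and $\sigma$ are morphisms of sites, and so is the restriction of the homotopy to each constituent interval of $J$. Part (1) then gives $\rho^*\sigma^*=\mathrm{id}$.

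Thus $H^*(Z;L)$ is a retract of $H^*(\Sigma;L)=H^*_c(\Sigma;L)$, compatibly with extension of $K$. By the o-minimal case, $H^n(Z;L)$ is finitely generated for $L$ as in (2). For every abelian group $L$, the map $H^*(Z;L)\to H^*(Z';L)$ is a retract of an isomorphism, hence an isomorphism.

Mayer--Vietoris, with induction on the number of affine pieces, extends finite generation to every closed definable $Z\subseteq P$. Statement (F) follows from the sequences $0\to L_{Z\setminus Z_0}\to L_Z\to L_{Z_0}\to0$.

For (I), choose an affine piece $P_i\in q$. Then $\cl q$ is the filtered intersection of the sets $\tilde Z$, for $Z\in q$ closed in $P_i$. By Fact~\ref{spec}(c),
\[
H^*(r^{-1}(\cl q);L)=\varinjlim H^*(Z';L)=\varinjlim H^*(Z;L)=H^*(\cl q;L),
\]
and the irreducible space $\cl q$ is acyclic.
\end{proof}

\subsection{Vanishing of cohomology}
By Lemma~\ref{dim} and Proposition~\ref{transfer}, we have $\dim\tilde X\le d(X)$ in both cases. Corollary~\ref{vanish} gives (4), which completes the proof of the main theorem.\qed

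\end{document}
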